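\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Sharp observation time and optimal stability for the recovery of a time-dependent elastic source from partial data}
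\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a source $g(x_3)f(x_1,x_2,t)$ in the Lam\'e system in $\R^3$ from the displacement on an arbitrary open part of a convex surface surrounding the source. The known profile $g$ is any nonzero compactly supported measure, and the unknown vector field $f$ may remain active throughout the measurement. We give an explicit time $T_*$ from which uniqueness holds, and no smaller time works for all profiles with the same extreme points. For every observation time larger than $T_*$, sources bounded in $H^s$ are recovered in $L^2$ with the modulus of continuity $|\ln\ve|^{-s}$. This modulus is optimal for every $g$ and every $s>0$, even if the whole surface is observed for all time.

\vspace{.2in}\noindent{\bf Keywords:} Linear elasticity, inverse source problems, partial data, minimal time, optimal stability.
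\end{abstract}

\section{Introduction}
\subsection{Statement of the problem}
Write $x=(\tx,x_3)\in\R^2\times\R$ and let the displacement $U$ solve
\begin{equation}\label{lame}
\rho\,\partial_t^2U=\mu\Delta U+(\lambda+\mu)\nabla\Div U+g(x_3)f(\tx,t)\quad\text{in }\R^3\times\R,\qquad U=0\quad\text{for }t<0.
\end{equation}
The density $\rho$ and the Lam\'e coefficients are constants with $\rho>0$, $\mu>0$, $\lambda+\mu>0$. The shear and pressure speeds are $c_s=\sqrt{\mu/\rho}$ and $c_p=\sqrt{(\lambda+2\mu)/\rho}>c_s$. The following assumptions are in force throughout the paper.
\begin{itemize}
\item The profile $g\not\equiv0$ is a real finite measure with compact support, for instance an $L^1$ function or a Dirac mass. We set $a=\min\supp g$ and $b=\max\supp g$.
\item $K$ is the closure of a nonempty bounded open subset of $\R^2$. The field $f=(f_1,f_2,f_3)^\top$ belongs to the space $\cF$ of real $L^2(\R^2\times\R)^3$ functions supported in $K\times[0,+\infty)$.
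\item $\Omega$ is a smooth bounded convex domain containing $\Sigma:=K\times[a,b]$, and $\Gamma$ is a nonempty open subset of $\partial\Omega$.
\end{itemize}
The trace of $U$ on $\Gamma\times\R$ is square integrable (see the Appendix). We consider the following question.

\medskip\noindent\textbf{Inverse Problem} (IP): Given $g$ and $T>0$, recover $f$ on $K\times(0,T)$ from $U$ on $\Gamma\times(0,T_1)$. How large must $T_1$ be, and how stable is the recovery?

\subsection{Motivations}
The force in \eqref{lame} models an excitation that spreads or moves along a horizontal layer with known vertical structure. Forces concentrated near a plane are common in seismology \cite{AR}. In such applications the receivers cover a small area and the record is short, which leads to (IP). Some structure has to be imposed on the force, since any compactly supported displacement is generated by a force that is invisible from outside.

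\subsection{Known results}
For hyperbolic equations, sources whose unknown factor depends only on $x$ are classically treated by the method of Bukhgeim and Klibanov \cite{BK}. Elastic sources with separated time and space variables were studied in \cite{BHKY}. In \cite{KLY} the Titchmarsh convolution theorem in the time variable is used to avoid nonvanishing conditions at $t=0$.

Problem (IP) was posed by Hu and Kian \cite{HK}, whose work is the closest to ours. They take a ball $\Omega=B_{R_1}$, a profile $g\in L^2$, a horizontal field $f=(f_1,f_2,0)^\top$ which is switched off at time $T$, and
\begin{equation}\label{HKtime}
T_1>T+2R_1/c_s .
\end{equation}
Their Theorem 3 (we use the numbering of the arXiv version) gives uniqueness from an open set $\Gamma$. Their Theorem 4 gives stability with modulus $|\ln\ve|^{-1}$ under three more conditions: $\Gamma$ is the whole sphere, $g$ has constant sign, and $f$ is bounded in $H^3(\R^3)\cap H^4(0,T;L^2(\R^2))$. There $\ve$ is the norm of the data in $H^3(0,T_1;H^{3/2}(\partial B_{R_1}))$. The acoustic version of the uniqueness theorem is in \cite{HKZ}, and increasing stability estimates for electromagnetic sources of the same form are in \cite{Si}. We know of no earlier result for (IP) on stability with partial data, on the minimal time, or on the best modulus of continuity.

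\subsection{Main results}
Let
\[
d(\tx):=\dist\big(\Gamma,\{(\tx,a),(\tx,b)\}\big),\qquad T_*:=T+\frac1{c_s}\max_{K}d,
\]
and, for $T_1>0$, let
\[
\cD:=\{(\tx,t)\in\R^2\times\R:\ t+d(\tx)/c_s<T_1\}.
\]
Since the problem is linear, we state our results for a single source. We begin with uniqueness.

\begin{thm}\label{T1}
Let $f\in\cF$ and assume that $U=0$ on $\Gamma\times(0,T_1)$.
\begin{itemize}
\item[(i)] If $T_1\geq T_*$, then $f=0$ in $K\times(0,T)$.
\item[(ii)] If $f_3=0$, then $f=0$ in $\cD$.
\end{itemize}
\end{thm}

Our main result is that stability holds from the same data, as soon as the inequality on the time is strict.

\begin{thm}\label{T2}
Let $s>0$ and consider one of the following cases:
\begin{itemize}
\item[(i)] $T_1>T_*$ and $E=K\times[0,T]$;
\item[(ii)] $E$ is a compact subset of $\cD$, and only sources with $f_3=0$ are considered.
\end{itemize}
There is $C>0$, independent of $f$ and $M$, such that every $f\in\cF$ with $\norm{f}_{H^s(\R^3)}\le M$ satisfies
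\begin{equation}\label{stab}
\norm{f}_{L^2(E)}\le CM\left[\ln\left(2+\frac M\ve\right)\right]^{-s},\qquad \ve:=\norm{U}_{L^2(\Gamma\times(0,T_1))}.
\end{equation}
\end{thm}

The last theorem shows that the time $T_*$, the region $\cD$ and the modulus in \eqref{stab} are optimal.

\begin{thm}\label{T3}
\emph{(i)} Assume that $\Gamma=\partial\Omega$, or that $\Gamma$ does not meet the slab $\{a<x_3<b\}$, or that $g$ is the indicator function of $[a,b]$. Let $\tx_0$ be an interior point of $K$ and let $t_0>0$ satisfy $t_0+d(\tx_0)/c_s>T_1$. Then there are smooth nonzero sources $f=(f_1,f_2,0)^\top\in\cF$, supported arbitrarily close to $(\tx_0,t_0)$, for which $U=0$ on $\Gamma\times(0,T_1)$. In particular, uniqueness in $K\times(0,T)$ fails whenever $T_1<T_*$.

\emph{(ii)} For every $g$, $s>0$ and $m\in\N$ there is $c_0>0$ with the following property. For each small $\ve>0$ there is a smooth $f=(f_1,f_2,0)^\top$, supported in $K\times(0,T)$, such that
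\[
\norm{f}_{H^s(\R^3)}\le1,\qquad \max_{|\alpha|\le m}\ \sup_{\partial\Omega\times\R}|\partial^\alpha_{x,t}U|\le\ve,\qquad \norm{f}_{L^2(\R^3)}\ge c_0|\ln\ve|^{-s}.
\]
\end{thm}

\subsection{Comments about our results}
In the geometry of \cite{HK} we have $\max_Kd<2R_1$ for every $\Gamma$, so $T_*$ is always smaller than the time in \eqref{HKtime}. When the whole sphere is observed and $K$ is a disc centered at the origin, $T_*=T+(R_1-\max(|a|,|b|))/c_s$. Under the a priori bound of \cite{HK}, Theorem \ref{T2} gives $|\ln\ve|^{-3}$ instead of $|\ln\ve|^{-1}$, from $L^2$ data on any $\Gamma$. It needs no sign condition on $g$, no condition on $f_3$, and no bound on the duration of the source. The proofs in the arXiv version of \cite{HK} use a Hodge decomposition of $f$ with compactly supported potentials. Such a decomposition forces $\int f\,d\tx=0$, and we do not use one.

Below the time \eqref{HKtime} the signal need not have left $\Omega$, so the Huygens principle and the Fourier transform in time are no longer available. We argue by contradiction with a sequence of sources whose data are extremely small. We attach to such a sequence a substitute for the support, and show that it obeys the theorems of Holmgren and Titchmarsh. An argument with first arrival times then gives uniqueness and stability together. The Titchmarsh theorem is applied in the variable $x_3$, in order to remove $g$.

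Several ingredients come from earlier work. Logarithmic estimates were derived from Holmgren's method by John \cite{J}. The propagation of low frequency estimates with exponential errors appears in \cite{Le,BKL,LL}, where it leads to logarithmic stability of unique continuation. We use Ehrenpreis cutoffs, and we adapt the proof of the Titchmarsh theorem by subharmonic functions in \cite[Chapter 16]{H2}. The use of the exterior problem to exploit partial Dirichlet data comes from thermoacoustic tomography \cite{FPR,SU}; here it has to be adapted to two speeds. The example in Theorem \ref{T3}(ii) is an oscillating one, in the spirit of \cite{Ma}.

Our results have the following limits. As in \cite[Theorems 3 and 4]{HK}, the medium is homogeneous. The constant in \eqref{stab} depends on $g$ and is not explicit. Finally, outside the three cases of Theorem \ref{T3}(i), a particular profile may allow a time smaller than $T_*$. For such $\Gamma$, the time $T_*$ is the best one that depends on $g$ only through $a$ and $b$.

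\subsection{Outline}
Section 2 contains the tools on sequences. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4. The Appendix collects estimates for the direct problem. After rescaling $f$, we assume that $\rho=1$. We write $e_3=(0,0,1)$ and
\[
\Box_c:=\partial_t^2-c^2\Delta,\qquad P_c:=\partial_t^2-c_s^2\Delta-(c^2-c_s^2)\nabla\Div\qquad(c\ge c_s),
\]
so that \eqref{lame} reads $P_{c_p}U=gf$.

\section{Unique continuation and deconvolution for sequences}
\subsection{Regular and negligible sequences}
Fix integers $n_j\ge5$ tending to infinity, and a free ultrafilter $\cU$ on the set of indices $j$. The ultrafilter only serves to avoid repeated extractions: every sequence in a compact metric space has a limit along $\cU$. We usually omit $j$, and write $n$ for $n_j$ and $u$ for $(u_j)$. Constants, sets and supports described as fixed do not depend on $j$.

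A sequence of numbers $(\gamma_j)$ is \emph{moderate} if $|\gamma_j|\le C^{n_j}$ for some $C$, and \emph{negligible} if $\lim_{\cU}|\gamma_j|^{1/n_j}=0$. The product of a moderate and a negligible sequence is negligible. A sequence of functions is negligible on a set if the suprema of their moduli on that set form a negligible sequence.

A sequence $u$ of smooth real (scalar or vector) functions on an open set $O\subset\R^m$, $m\le4$, is \emph{regular} if for each compact subset of $O$ and each $N\in\N$ there is $C$ such that, on that subset,
\begin{equation}\label{reg}
|\partial^\alpha u|\le C^nn^{|\alpha|},\qquad|\alpha|\le Nn.
\end{equation}
We denote by $Z(u)$ the set of points of $O$ which have no neighborhood on which $u$ is negligible. It is closed in $O$, and $u$ is negligible on every compact subset of $O\setminus Z(u)$. We shall use four elementary facts.
\begin{itemize}
\item[(R1)] Sums, products and derivatives of regular sequences are regular.
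\item[(R2)] Given a compact subset of an open set, there is a regular sequence $\chi$ with values in $[0,1]$, equal to $1$ on a fixed neighborhood of the compact set, and supported in a fixed compact subset of the open set. Its derivatives of any fixed order are bounded in $j$. We call it a \emph{regular cutoff}.
\item[(R3)] If $u$ is regular and $\norm{u}_{L^2(O')}$ is negligible, with $O'\subset O$ open, then $Z(u)\cap O'=\emptyset$. Moreover $Z(\partial^\alpha u)\subset Z(u)$ for each fixed $\alpha$.
\item[(R4)] If $u$ is regular and supported in a fixed compact set, there is $C$ such that $\int_{|\zeta|>An}|\hat u(\zeta)|\,d\zeta\le(C/A)^n$ for all $A\ge1$.
\end{itemize}
Fact (R1) follows from the Leibniz formula. For (R2), convolve a fixed cutoff $n$ times with a nonnegative mollifier of width $r/n$, where $r$ is small, and put at most $N$ derivatives on each factor. Fact (R3) follows from the inequality $\norm{u}_{\cC^l(B)}^2\le C\norm{u}_{L^2(B)}\norm{u}_{H^{2l+2m}(B)}$ on balls $B$. Fact (R4) follows from $|\hat u(\zeta)|\le C^n(n/|\zeta|)^{2n}$.

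\subsection{The theorems of Holmgren and Titchmarsh}
\begin{lem}\label{holm}
Let $u$ be regular and satisfy $\Box_cu=0$ near $X_0\in Z(u)\subset\R^4$. Let $\varphi$ be real analytic near $X_0$, with $\varphi(X_0)=0$ and $\varphi\le0$ on $Z(u)$ near $X_0$. Then $|\partial_t\varphi|=c|\nabla_x\varphi|$ at $X_0$.
\end{lem}
\begin{proof}
We may assume that $u$ is scalar. Suppose that the conclusion fails and put $\psi=\varphi-|X-X_0|^2$. The level sets of $\psi$ are noncharacteristic near $X_0$. In the linear Cauchy--Kovalevskaya theorem \cite[Theorem 9.4.5]{H1}, if the right-hand side is holomorphic and bounded on a given complex neighborhood, then the solution with zero Cauchy data exists on a neighborhood independent of the right-hand side, and is bounded by a constant times its supremum. Hence there are $r,C>0$ such that, for all small $\delta>0$ and all $\zeta\in\R^4$, the problem
\[
\Box_ch_\zeta=e^{-i\zeta\cdot X},\qquad h_\zeta=0,\quad dh_\zeta=0\quad\text{on }\{\psi=-\delta\}
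\]
has a solution in $B(X_0,r)$ with $|h_\zeta|\le Ce^{C|\zeta|}$. We take $r$ so small that the hypotheses hold in this ball, and we fix $\delta$ with $2\sqrt\delta<r$.

The points of $Z(u)\cap B(X_0,r)$ where $\psi\ge-\delta$ satisfy $|X-X_0|\le\sqrt\delta$. Let $\chi\in\cC_0^\infty(B(X_0,r))$ equal $1$ on $B(X_0,2\sqrt\delta)$. By (R3), $\Box_c(\chi u)=[\Box_c,\chi]u$ is negligible on $\{\psi\ge-\delta\}$. For $v=\chi u\mathbf 1_{\{\psi>-\delta\}}$, Green's formula gives
\[
\hat v(\zeta)=\int_{\psi>-\delta}h_\zeta\,\Box_c(\chi u)\,dX .
\]
Thus $\sup_{|\zeta|\le An}|\hat v|$ is negligible for every $A$, while $\sup|\hat v|$ is moderate. Let $\vartheta$ be a regular cutoff which equals $1$ near $X_0$ and is supported where $\psi>-\delta$ and $\chi=1$. By Parseval's formula and (R4) applied to $\vartheta u$, the integral $\int\vartheta u^2=\int v\,\vartheta u$ is bounded by a negligible sequence plus $(C/A)^n$, with $C$ independent of $A$. It is therefore negligible, and (R3) contradicts $X_0\in Z(u)$.
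\end{proof}

For the next lemma we need two classical results on subharmonic functions.
\begin{itemize}
\item[(S1)] A sequence of subharmonic functions on $\C$ which is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence $V_j$ converging in $L^1_{\rm loc}$ to a subharmonic function $V$. In the latter case $\limsup_j\sup_IV_j\le\sup_IV$ for every compact set $I$. See \cite[Theorem 4.1.9]{H1}.
\item[(S2)] A superharmonic function $S\geq0$, $S\not\equiv+\infty$, on $\{\re p>0\}$ is in a unique way the sum of a Green potential, the Poisson integral of a positive measure on the imaginary axis, and a term $\gamma(S)\re p$. One has $\gamma(S)=\inf S(p)/\re p$. In particular $\gamma$ is additive and vanishes on constants. See \cite[Section 16.1]{H2}.
\end{itemize}

\begin{lem}\label{titch}
Let $u,v$ be regular scalar sequences on $\R$, supported in a fixed compact set, with $Z(u)$ and $Z(v)$ nonempty. Then $Z(u*v)\neq\emptyset$ and
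\[
\max Z(u*v)=\max Z(u)+\max Z(v),\qquad \min Z(u*v)=\min Z(u)+\min Z(v).
\]
\end{lem}
\begin{proof}
By reflection it suffices to treat the maxima. The functions
\[
V_j(p)=\frac1n\ln\left|\int u(\xi)e^{np\xi}\,d\xi\right|,\qquad p\in\C,
\]
are subharmonic and locally bounded above. If they tended to $-\infty$ locally uniformly along $\cU$, then $u$ would be negligible by (R4) and Fourier inversion. By (S1), they converge along $\cU$ in $L^1_{\rm loc}$ to a subharmonic function $V_u$. The same holds for $v$, and so for $u*v$, with $V_{u*v}=V_u+V_v$. We claim that for $\beta\in\R$
\begin{equation}\label{PW}
Z(u)\subset(-\infty,\beta]\quad\Longleftrightarrow\quad V_u(p)-\beta\re p\ \text{ is bounded above on }\{\re p>0\},
\end{equation}
and likewise for $v$ and $u*v$.

Assume the left-hand side and let $\theta>0$. Splitting the integral at $\beta+\theta$ gives $V_u\le C+(\beta+\theta)\re p$ for $\re p>0$, with $C$ independent of $\theta$. We let $\theta\to0$. Conversely, assume that $V_u\le C+\beta\re p$ there, and let $\sigma,\theta>0$. Apply Fourier inversion to the regular sequence $u(\xi)e^{n\sigma\xi}$. We use (S1) for the frequencies $|\zeta|\le An$ and (R4) for the others, and obtain
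\[
\lim_\cU\ \sup_{\xi\ge\beta+\theta}|u(\xi)|^{1/n}\le\max\big(e^{C-\sigma\theta},\,C_\sigma/A\big).
\]
Letting $A\to\infty$ and then $\sigma\to\infty$ proves \eqref{PW}.

Let $\beta_u=\max Z(u)$ and $\beta_v=\max Z(v)$. By \eqref{PW}, $S_u=C+\beta_u\re p-V_u$ is nonnegative for large $C$, and $\gamma(S_u)=0$. The same is true for $v$. By (S2), $\gamma(S_u+S_v+C')=0$ for every constant $C'\geq0$. Hence $\beta_u+\beta_v$ is the least $\beta$ for which $V_{u*v}-\beta\re p$ is bounded above. We conclude by \eqref{PW}.
\end{proof}

\subsection{Arrival times}
Let $\Lambda\subset\R^3$ be the product of a nonempty compact subset of $\R^2$ and a compact interval, possibly reduced to a point. Its complement is connected. If $w$ is regular on $(\R^3\setminus\Lambda)\times\R$ and vanishes for $t<-1$, we define its \emph{arrival time} by
\[
\tau_w(x):=\inf\{t:(x,t)\in Z(w)\}\in[-1,+\infty].
\]
This function is lower semicontinuous, and the infimum is attained when it is finite.

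\begin{lem}\label{rays}
Assume in addition that $\Box_cw=0$.
\begin{itemize}
\item[(i)] If the segment $[x,x']$ does not meet $\Lambda$, then $\tau_w(x)\le\tau_w(x')+|x-x'|/c$. Thus $\tau_w$ is either identically $+\infty$ or locally Lipschitz.
\item[(ii)] If $\tau_w(x)<\infty$, there is $z\in\Lambda$ such that $[x,z)$ does not meet $\Lambda$ and $\tau_w(x')=\tau_w(x)-|x-x'|/c$ for all $x'\in[x,z)$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\tau=\tau_w$.

(i) By subdividing the segment, we may assume that $|x-x'|<r'<r<\dist(x,\Lambda)$. We may also assume that $\tau(x')<\infty$. Let $L>1/c$ and $\psi(z)=L|z-x|+(|z-x|/r')^l$. For large $l$, the minimum $m_0$ of $\tau+\psi$ on $\overline B(x,r)$ is attained at an interior point $z_0$. If $z_0\ne x$, then $\varphi(z,t)=m_0-t-\psi(z)$ contradicts Lemma \ref{holm} at $(z_0,\tau(z_0))$, because $|\nabla\psi|\ge L$. So $z_0=x$, and $\tau(x)\le\tau(x')+\psi(x')$. We let $l\to\infty$ and then $L\to1/c$.

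(ii) Let $0<r<\dist(x,\Lambda)$. We first show that $\tau(z)\le\tau(x)-r/c$ for some $z$ with $|z-x|=r$. Otherwise, for a small $\theta>0$,
\[
\tau(z)>\tau(x)-|z-x|/c+\theta\qquad\text{for }r\le|z-x|\le r+\theta .
\]
Take $\chi\in\cC_0^\infty(B(x,r+\theta))$ equal to $1$ on $B(x,r)$. Then $\chi w$ is the retarded potential of $[\Box_c,\chi]w$. For $(x',t)$ near $(x,\tau(x))$, this potential only involves the points $(z,t-|x'-z|/c)$ with $r\le|z-x|\le r+\theta$. They stay in a compact set disjoint from $Z(w)$. Hence $(x,\tau(x))\notin Z(w)$, which is absurd.

By (i), $\tau$ decreases at the exact rate $1/c$ along $[x,z]$. Extend this segment as long as it avoids $\Lambda$ and this property persists. Since $\tau\ge-1$, it has an endpoint. If the endpoint were not in $\Lambda$, the first step would give a new segment starting there, along which $\tau$ decreases at the rate $1/c$. The two segments cannot form a corner, since (i) would fail for two nearby points on either side of it. This contradicts maximality.
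\end{proof}

Now let $V$ be regular on $(\R^3\setminus\Lambda)\times\R$, vanish for $t<-1$, and solve $P_{c_p}V=0$. Then $\Box_{c_p}\Div V=0$, $\Box_{c_s}\curl V=0$, and $\partial_t^2V=c_p^2\nabla\Div V-c_s^2\curl\curl V$. Using (R3) and integrating the last identity twice in time, we find
\begin{equation}\label{min}
\tau_V=\min(\tau_{\Div V},\tau_{\curl V}).
\end{equation}
In particular, Lemma \ref{rays}(i) holds for $\tau_V$ with $c=c_s$.

\section{Determination of the source term}
\subsection{Regularization}
Let $0<\eta<1/2$. Take a real even Schwartz function $\psi$ on $\R$ such that $\hat\psi$ has compact support and equals $1$ on $[-1,1]$. Take a regular cutoff $\chi$ supported in $[-\eta,\eta]$ and equal to $1$ near $0$. We set
\[
k(t):=\chi(t)\,n\psi(nt),\qquad \mathbf k:=k\otimes k\otimes k .
\]
The sequence $k$ is regular and bounded in $L^1$, and $\norm{k-n\psi(n\cdot)}_{L^1}=O(n^{-s})$ for every $s$. Hence $|1-\hat{\mathbf k}(\zeta)|\le C_sn^{-s}(1+|\zeta|)^s$, that is,
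\begin{equation}\label{approx}
\norm{f-\mathbf k*f}_{L^2(\R^3)}\le C_sn^{-s}\norm{f}_{H^s(\R^3)} .
\end{equation}
Theorems \ref{T1} and \ref{T2} will be deduced from the following statement.

\begin{prop}\label{main}
In each of the two cases of Theorem \ref{T2}, there is $\eta>0$ with the following property. Let $f=(f^{(j)})$ be a sequence in $\cF$ with $\norm{f}_{L^2}\le1$, and assume that $\norm{U}_{L^2(\Gamma\times(0,T_1))}$ is negligible. Then $\norm{\mathbf k*f}_{L^2(E)}$ is negligible.
\end{prop}

Until the end of Section 3.4 we fix such a sequence. Let $K_\eta=\{\tx:\dist(\tx,K)\le2\eta\}$ and $\Sigma_0=K_\eta\times\{0\}$, and define
\[
f^\sharp:=\mathbf k*f,\qquad G:=k*g,\qquad V:=k*_tU,
\]
where a subscript indicates the variables of the convolution. Let $W$ be the field radiated by the planar source $f^\sharp$:
\[
P_{c_p}W=\delta(x_3)f^\sharp(\tx,t),\qquad W=0\quad\text{for }t<-\eta .
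\]
With $*_3$ denoting convolution in $x_3$, translation invariance gives
\begin{equation}\label{conv}
\mathbf k*_xV=G*_3W .
\end{equation}
By Lemma \ref{direct} in the Appendix, $V$ is regular outside $\Sigma\times\R$ and $W$ is regular outside $\Sigma_0\times\R$. Moreover, for bounded times, $W$ has fixed compact support and satisfies \eqref{reg} up to the plane $x_3=0$ from either side. The sequence $G$ is regular and converges to $g$ as a distribution, so
\begin{equation}\label{ZG}
\{a,b\}\subset Z(G)\subset[a-\eta,b+\eta].
\end{equation}

We shall use the energy density $\cE_c(V)=|\partial_tV|^2+c_s^2|\nabla V|^2+(c^2-c_s^2)|\Div V|^2$ and the flux $\Phi_c(V)$ defined by
\[
\Phi_c(V)\cdot\omega=2\,\partial_tV\cdot\big(c_s^2\partial_\omega V+(c^2-c_s^2)(\Div V)\,\omega\big),\qquad\omega\in\R^3 .
\]
A direct computation and the Cauchy--Schwarz inequality give
\begin{equation}\label{energy}
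\partial_t\cE_c-\Div\Phi_c=2\,P_cV\cdot\partial_tV,\qquad|\Phi_c|\le c\,\cE_c .
\end{equation}

\subsection{From the boundary data to the wave field}
The data only concern the trace of $V$ on $\Gamma$. We first show that they control $V$ near $\Gamma$, with no loss of time.

\begin{lem}\label{trace}
We have $\tau_V\ge T_1-\eta$ on $\Gamma$.
\end{lem}
\begin{proof}
Put $T'=T_1-\eta$, $\tau_{c_p}=\tau_{\Div V}$ and $\tau_{c_s}=\tau_{\curl V}$. Suppose that $\tau_V<T'$ somewhere on $\Gamma$. If $\tau_{c_s}(y)<\min(\tau_{c_p}(y),T')$ for some $y\in\Gamma$, we take this point and set $c=c_s$. Otherwise we take any $y\in\Gamma$ with $\tau_V(y)<T'$ and set $c=c_p$. By \eqref{min} and continuity, in both cases
\begin{equation}\label{choice}
t_0:=\tau_V(y)<T',\qquad\tau_V=\tau_c\quad\text{on }\Gamma\text{ near }y .
\end{equation}

Let $\nu$ be the outer unit normal at $y$. Since $\Omega$ is convex and $\Sigma\subset\Omega$ is compact, there is $\kappa_0\in(0,1)$ such that $(x-z)\cdot\nu\ge\kappa_0|x-z|$ for all $z\in\Sigma$ and all $x$ in a small ball around $y$. Let $c'\in\{c_s,c_p\}$ be such that $\tau_{c'}$ is finite. At a point $x$ of the ball where $\tau_{c'}$ is differentiable, Lemma \ref{rays} gives
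\[
\nabla\tau_{c'}(x)=\frac{x-z}{c'|x-z|}\qquad\text{for some }z\in\Sigma .
\]
So $\tau_{c'}$ increases in the direction $\nu$, and its derivatives in the unit directions orthogonal to $\nu$ are bounded by $\sqrt{1-\kappa_0^2}/c'$. By \eqref{min}, $\tau_V$ also increases in the direction $\nu$.

Each $x\notin\Omega$ close to $y$ can be written as $x=\pi(x)+h\nu$, with $\pi(x)\in\Gamma$, $h\ge0$ and $(\pi(x)-y)\cdot\nu=o(|x-y|)$. Fix $\kappa$ with $\sqrt{1-\kappa_0^2}<\kappa<1$. By \eqref{choice}, for small $r>0$,
\begin{equation}\label{cone}
\tau_V(x)\ge\tau_V(\pi(x))=\tau_c(\pi(x))\ge t_0-\kappa|x-y|/c,\qquad x\notin\Omega,\quad|x-y|\le r .
\end{equation}
We decrease $r$ so that $\partial\Omega\cap\overline B(y,r)\subset\Gamma$ and, if $c=c_s$, so that $\tau_{c_p}>t_0$ on $\overline B(y,r)$. Choose $0<\delta<(1-\kappa)r/c$ such that $t_0+\delta<T'$ and, if $c=c_s$, such that $t_0+\delta<\tau_{c_p}$ on $\overline B(y,r)$. We integrate \eqref{energy} over the parts $\{t<t_1\}$ of
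\[
Q:=\{(x,t):\ x\notin\overline\Omega,\ |x-y|<r,\ -1<t<t_0+\delta-|x-y|/c\}.
\]
The terms are estimated as follows, uniformly in $t_1$.
\begin{itemize}
\item The function $P_cV=(c_p^2-c^2)\nabla\Div V$ is zero if $c=c_p$, and negligible on $\overline Q$ if $c=c_s$.
\item On $\Gamma\times(-1,T')$, the function $\partial_tV=k'*_tU$ has negligible $L^2$ norm, and $\nabla V$ is moderate.
\item On the part $|x-y|=r$ of $\partial Q$ we have $t\le t_0+\delta-r/c<\tau_V(x)$ by \eqref{cone}. The flux is negligible there.
\item The conical part of $\partial Q$ contributes with a favorable sign, because $|\Phi_c|\le c\,\cE_c$.
\end{itemize}
Hence the integral of $\cE_c(V)$ over $Q\cap\{t=t_1\}$ is negligible, uniformly in $t_1$. So $\norm{V}_{L^2(Q)}$ is negligible, and $Q\cap Z(V)=\emptyset$ by (R3). But $(x,\tau_V(x))\in Q\cap Z(V)$ when $x\notin\overline\Omega$ is close to $y$. This is a contradiction.
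\end{proof}

\subsection{Removing the profile $g$}
We now pass from $V$ to $W$. We first record a monotonicity property.
\begin{itemize}
\item[(M)] Unless $\tau_W\equiv+\infty$, the functions $h\mapsto\tau_W(\tx,\pm h)$ are strictly increasing on $(0,+\infty)$, and on $[0,+\infty)$ if $\tx\notin K_\eta$.
\end{itemize}
By \eqref{min}, it is enough to prove this for $w=\Div W$ and $w=\curl W$ when $\tau_w$ is finite. Let $c$ be the corresponding speed, and let $x=(\tx,h)$ and $x'=(\tx,h')\notin\Sigma_0$ with $0\le h'<h$. Take $z\in\Sigma_0$ as in Lemma \ref{rays}(ii). For $z'\in[x,z)$, the segment $[z',x']$ avoids $\Sigma_0$. Applying Lemma \ref{rays}(i) and letting $z'\to z$, we get
\[
\tau_w(x')\le\tau_w(x)-|x-z|/c+|x'-z|/c<\tau_w(x).
\]
The lower half-space is treated in the same way.

The next lemma removes a profile which has a gap at the height of the observation point.

\begin{lem}\label{gap}
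Let $H$ be a regular scalar sequence on $\R$ with fixed compact support. Let $y=(\ty,y_3)\in\R^3$ satisfy $y_3\notin Z(H)$. Assume that $H*_3W$ is negligible on $\overline B(y,\eta)\times(-\infty,T_2]$. Then $\tau_W(y-ze_3)\ge T_2$ for all $z\in Z(H)$.
\end{lem}
\begin{proof}
We may assume that $\tau_W$ is finite. Choose $0<\theta_0<\eta/2$ such that $Z(H)$ does not meet $[y_3-3\theta_0,y_3+3\theta_0]$. Using regular cutoffs, we write $H$ as $H^-+H^+$ plus a negligible sequence, where $H^\pm$ is supported in $\{\pm(z-y_3)\ge2\theta_0\}$ and $Z(H^\pm)=Z(H)\cap\{\pm(z-y_3)>0\}$. Put $z^-=\max Z(H^-)$, $z^+=\min Z(H^+)$ and
\[
\alpha^\pm(h):=\tau_W(\ty,h-z^\pm),\qquad|h-y_3|<\theta_0,
\]
with $\alpha^\pm=+\infty$ if $Z(H^\pm)$ is empty. By (M), it suffices to prove that $\alpha^\pm(y_3)\ge T_2$.

Suppose that this fails. When they are finite, $\alpha^-$ is continuous and strictly increasing, and $\alpha^+$ is continuous and strictly decreasing. So there is $h$ close to $y_3$ at which $\alpha^-$ and $\alpha^+$ differ and the smaller of them is less than $T_2$. The two cases are symmetric, and we assume that
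\[
t_0:=\alpha^-(h)<\min(\alpha^+(h),T_2).
\]
For small $\theta\in(0,\theta_0/2)$, consider the box $Q_\theta=\{|\tx-\ty|\le\theta,\ |x_3-h|\le\theta,\ |t-t_0|\le\theta\}$. In the integral $\int H^+(z)W(\tx,x_3-z,t)\,dz$, the first factor is negligible for $z\le z^+-\theta$. For $z\ge z^+-\theta$ and $(x,t)\in Q_\theta$, property (M) and continuity give
\[
\tau_W(\tx,x_3-z)\ge\tau_W(\tx,h-z^++2\theta)>t_0+\theta,
\]
so the second factor is negligible. Thus $H^+*_3W$ is negligible on $Q_\theta$; this is obvious if $Z(H^+)$ is empty. By the hypothesis, $H^-*_3W$ is negligible on $Q_\theta$ too.

Let $h_0=h-z^->2\theta_0$. By (M) and continuity, there is $\theta'\in(0,\theta/2)$ such that $W$ is negligible on
\[
\{|\tx-\ty|\le\theta',\ x_3\ge h_0+\theta/2,\ t\le t_0+\theta'\}.
\]
On the other hand, $(\ty,h_0,t_0)\in Z(W)$. So there are a component $W_l$ of $W$ and points $(\tx_j,h_j,t_j)$, within distance $\theta'$ of $(\ty,h_0,t_0)$, at which the values of $W_l$ do not form a negligible sequence. Let $w$ be the product of $x_3\mapsto W_l(\tx_j,x_3,t_j)$ with a regular cutoff which vanishes for $x_3\le\theta_0/4$ and equals $1$ on a large interval $[\theta_0/2,R]$. Then $w$ is regular, $\lim_\cU h_j\in Z(w)$, and hence $|\max Z(w)-h_0|\le\theta/2$. Lemma \ref{titch} gives
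\[
|\max Z(H^-*w)-h|\le\theta/2 .
\]
But on $[h-\theta,h+\theta]$ we have $H^-*w=(H^-*_3W_l)(\tx_j,\cdot,t_j)$, which is negligible. This is a contradiction.
\end{proof}

If the observation point lies at the height of the source, then $G$ need not have such a gap. We create one by convolving $G$ with a slice of $W$ itself.

\begin{lem}\label{edge}
Let $y\in\Gamma$ with $y_3\notin\{a,b\}$. If $\eta$ is small enough, depending only on $y$ and $\Sigma$, then
\[
\tau_W(y-ze_3)\ge T_1-(2+6/c_s)\eta,\qquad z\in\{a,b\}.
\]
\end{lem}
\begin{proof}
Since $y\notin\Sigma$, for small $\eta$ the ball $\overline B(y,4\eta)$ does not meet $\Sigma$, and either $y_3\notin[a-\eta,b+\eta]$ or $\ty\notin K_\eta$. Let $T_2=T_1-(2+4/c_s)\eta$. By Lemma \ref{trace} and the Lipschitz property of $\tau_V$, we have $\tau_V>T_2$ on $\overline B(y,4\eta)$. By \eqref{conv},
\begin{equation}\label{GW}
G*_3W\ \text{ is negligible on }\overline B(y,2\eta)\times(-\infty,T_2].
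\end{equation}
If $y_3\notin[a-\eta,b+\eta]$, we conclude by \eqref{ZG} and Lemma \ref{gap} with $H=G$.

Assume now that $\ty\notin K_\eta$, and put $t_0=\tau_W(\ty,0)$. If $t_0\ge T_2$, the result follows from (M). Otherwise, by (M), there is $0<\theta<\min(\eta/2,T_2-t_0,\dist(\ty,K_\eta))$ such that $W$ is negligible on
\[
\{|\tx-\ty|\le\theta,\ |x_3|\ge\eta/2,\ t\le t_0+\theta\}.
\]
As before, choose a component $W_l$ and points $(\tx_j,h_j,t_j)$, within distance $\theta$ of $(\ty,0,t_0)$, at which $W_l$ is not negligible. Let $w$ be the product of $W_l(\tx_j,\cdot,t_j)$ with a regular cutoff supported in $[-\eta,\eta]$ and equal to $1$ on $[-\eta/2,\eta/2]$. Then $w$ is regular, $\emptyset\ne Z(w)\subset[-\eta,\eta]$, and $w-W_l(\tx_j,\cdot,t_j)$ is negligible.

Set $H=G*w$. Up to a negligible sequence, $H$ equals $(G*_3W_l)(\tx_j,\cdot,t_j)$. So $y_3\notin Z(H)$ by \eqref{GW}. Again by \eqref{GW}, the sequence $H*_3W=w*_3(G*_3W)$ is negligible on $\overline B(y,\eta)\times(-\infty,T_2]$. By Lemma \ref{titch} and \eqref{ZG}, the set $Z(H)$ contains a point within $2\eta$ of $a$ and a point within $2\eta$ of $b$. We apply Lemma \ref{gap} at these two points. We then use the Lipschitz property of $\tau_W$ along the vertical line through $y$, which avoids $\Sigma_0$.
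\end{proof}

\subsection{Proof of Proposition \ref{main}}
In case (i), choose a compact neighborhood $K'$ of $K$ and a time $T'>T$ such that $E':=K'\times[-1,T']\subset\cD$. This is possible because $T_1>T_*$. In case (ii), put $E'=E$.

\medskip\noindent\emph{Step 1: the traces of $W$.} There is $\delta>0$ such that $t+d(\tx)/c_s\le T_1-4\delta$ on $E'$. The planes $x_3=a$ and $x_3=b$ meet the open convex set $\Omega$, so the points with $y_3\notin\{a,b\}$ are dense in $\Gamma$. Hence $E'$ is a finite union of compact sets $E_i$ for which there are $y^i\in\Gamma$ and $z^i\in\{a,b\}$ with
\[
y^i_3\notin\{a,b\},\qquad t+|y^i-(\tx,z^i)|/c_s\le T_1-3\delta\quad\text{on }E_i .
\]
We now fix $\eta$ so small that Lemma \ref{edge} applies to every $y^i$, that $(2+6/c_s)\eta\le\delta$ and, in case (i), that $K_\eta\subset K'$.

Let $\sigma_i$ be the sign of $y^i_3-z^i$. For $0<h\le c_s\delta$, the segment from $y^i-z^ie_3$ to $(\tx,\sigma_ih)$ avoids the plane $x_3=0$. Lemma \ref{edge} and the Lipschitz property give
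\[
\tau_W(\tx,\sigma_ih)\ge t+\delta,\qquad(\tx,t)\in E_i .
\]
Let $v(h)$ be a component of $\nabla_{x,t}W(\tx,\sigma_ih,t)$. It is negligible on $[\theta,2\theta]$ for every small $\theta>0$, and $|v^{(n)}|\le C^nn^n$ on $(0,1]$. Both statements hold uniformly on $E_i$. Apply Lagrange interpolation at the nodes $\theta(1+l/n)$, $1\le l\le n$. The absolute values at $0$ of the basis polynomials have sum at most
\[
(2n)^{n-1}\sum_{l=1}^n\frac1{(l-1)!\,(n-l)!}\le(4e)^n .
\]
With the usual remainder formula, we obtain
\[
|v(0^+)|\le(4e)^n\sup_{[\theta,2\theta]}|v|+(2eC\theta)^n .
\]
Since $\theta$ is arbitrary, the trace of $\nabla_{x,t}W$ on $x_3=0$ from the side $\sigma_ix_3>0$ is negligible on $E_i$.

\medskip\noindent\emph{Step 2: case (i).} The field $W$ is continuous across the plane. Hence $\partial_tW(\tx,0,t)$ is negligible on $K'\times[-1,T']$. The energy identity
\begin{equation}\label{enW}
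\int_{\R^3}\cE_{c_p}(W)(x,t)\,dx=2\int_{-1}^t\int_{K_\eta}f^\sharp(\tx,t')\cdot\partial_tW(\tx,0,t')\,d\tx\,dt'
\end{equation}
shows that $\nabla_{x,t}W$ has negligible norm in $L^2(\R^3\times(-1,T'))$. Let $\vartheta\geq0$ be a fixed smooth function equal to $1$ for $t\le T$ and to $0$ for $t\ge T'$. Let $\chi\in\cC^\infty_0(\R)$ satisfy $\chi(0)=1$. Testing the equation of $W$ with $\varphi=\vartheta(t)\chi(x_3)f^\sharp$ gives
\[
\int_{\R^3}\vartheta|f^\sharp|^2\,d\tx\,dt=\int_{\R^4}\Big(-\partial_tW\cdot\partial_t\varphi+c_s^2\nabla W:\nabla\varphi+(c_p^2-c_s^2)\Div W\Div\varphi\Big)dx\,dt .
\]
The right-hand side is negligible, because $\norm{\varphi}_{H^1}$ is moderate.

\medskip\noindent\emph{Step 3: case (ii).} Since the third component of $f^\sharp$ vanishes, reflection in the plane $x_3=0$ shows that $W_1$ and $W_2$ are even in $x_3$. In the first two equations for $W$, only the term $c_s^2\partial_3^2W_l$ produces a Dirac mass on the plane. Therefore
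\[
f^\sharp_l(\tx,t)=\mp2c_s^2\,\partial_3W_l(\tx,0^\pm,t),\qquad l=1,2,
\]
and $f^\sharp$ is negligible on $E$ by Step 1.\qed

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
\textbf{Proof of Theorem \ref{T1}.} We may assume that $\norm{f}_{L^2}\le1$. Apply Proposition \ref{main} to the constant sequence $f$, with $n_j=j+5$. Since $\mathbf k*f\to f$ in $L^2$, we get $f=0$ on $E$. For (i) we use this with every time smaller than $T$ in place of $T$. For (ii) we exhaust $\cD$ by compact sets.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{T2}.} By homogeneity we take $M=1$. The case $\ve=0$ is covered by Theorem \ref{T1}. If \eqref{stab} fails, then for each $j\ge5$ there is a source $f^{(j)}$, with data of norm $\ve_j>0$, such that
\[
\|f^{(j)}\|_{H^s}\le1,\qquad\|f^{(j)}\|_{L^2(E)}>j^{2s}L_j^{-s},\qquad L_j:=\ln(2+1/\ve_j).
\]
These inequalities force $L_j>j^2$. We choose $n_j=\lceil L_j/j\rceil$, so that $j\le n_j\le2L_j/j$. Since $\ve_j\le2e^{-L_j}$, we have $\ve_j^{1/n_j}\le2e^{-j/2}$. So the data are negligible, and Proposition \ref{main} applies. With \eqref{approx} we obtain
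\[
j^s\le j^{2s}(n_j/L_j)^s<n_j^s\|f^{(j)}\|_{L^2(E)}\le n_j^s\|\mathbf k*f^{(j)}\|_{L^2(E)}+C_s .
\]
The right-hand side tends to $C_s$ along $\cU$, which is impossible.\qed

\section{Optimality of the time and of the modulus}
We use sources $f=(\partial_2\phi,-\partial_1\phi,0)^\top$, with $\phi(\tx,t)$ smooth and compactly supported. Then $\Div(gf)=0$, and the solution of \eqref{lame} is the pure shear wave
\begin{equation}\label{shear}
U(x,t)=\int_\R\int_{\R^2}\frac{f(\tilde z,t-|x-z|/c_s)}{4\pi c_s^2|x-z|}\,d\tilde z\,dg(z_3).
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T3}(i).} Take $\phi\not\equiv0$ supported so close to $(\tx_0,t_0)$ that $t+d(\tx)/c_s>T_1$ on its support. In the first two cases, $\dist(\Gamma,\{\tx\}\times[a,b])=d(\tx)$ for $\tx\in K$. This is clear if $\Gamma$ avoids the slab. If $\Gamma=\partial\Omega$, it follows from the concavity of $\dist(\cdot,\partial\Omega)$ in $\Omega$. Formula \eqref{shear} then gives $U=0$ on $\Gamma\times(0,T_1)$.

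If $g$ is the indicator function of $[a,b]$, put $v=(\partial_2\phi,-\partial_1\phi,0)^\top$ and take instead $f=(\partial_t^2-c_s^2\Delta_{\tx})v$. This source is again of the above form, and it is nonzero because $v$ has compact support. We have $\Box_{c_s}(U-gv)=c_s^2g''v$, and $g''$ is supported in $\{a,b\}$. Hence $U-gv$ vanishes on $\Gamma\times(0,T_1)$, and so does $gv$.

Finally, if $T_1<T_*$, the point $(\tx_0,t_0)$ can be chosen with $t_0<T$, since $d$ is continuous and $K$ is the closure of its interior.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{T3}(ii).} Let $n$ run through the integers $n\geq5$. Take regular cutoffs $\chi(\tx)$ and $\vartheta(t)$, supported in the interior of $K$ and in $(0,T)$, and equal to $1$ on a fixed square and a fixed interval. For a constant $A\ge1$ to be chosen, put
\[
\omega=An,\qquad\phi=\omega^{-1}\vartheta(t)\chi(\tx)\sin(\omega x_1).
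\]
Where the cutoffs equal $1$ we have $f_2=-\cos(\omega x_1)$. With (R2), we get $\norm{f}_{L^2}\ge c_1>0$ and $\norm{f}_{H^s}\le C_1\omega^s$ for large $n$, where $C_1\ge1$.

The sequence $Y(x,t)=\vartheta(t-|x|/c_s)/|x|$ solves $\Box_{c_s}Y=0$ for $x\ne0$, and it is regular there by Lemma \ref{ellip}. By \eqref{shear}, near $\partial\Omega$ each component of $\partial^\alpha U$ is a linear combination, with fixed coefficients, of the integrals
\[
\iint(\partial^\alpha Y)(x-z,t)\,q(\tilde z)\,e^{\pm i\omega z_1}\,d\tilde z\,dg(z_3),\qquad q\in\{\chi,\ \omega^{-1}\partial_1\chi,\ \omega^{-1}\partial_2\chi\}.
\]
They vanish outside a fixed interval of time. Integrating by parts $n$ times in $z_1$, we find
\[
|\partial^\alpha U|\le C_2^nn^n\omega^{-n}=(C_2/A)^n\quad\text{on }\partial\Omega\times\R,\qquad|\alpha|\le m,
\]
where $C_2\geq1$ does not depend on $A$. We take $A=eC_2$ and $n=\lceil|\ln\ve|\rceil$. The source $f/(C_1\omega^s)$ has the required properties.\qed

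\section{Appendix}
\subsection{Regularity away from the source}
\begin{lem}\label{ellip}
Let $O\subset\R^3$ be open, let $c\geq c_s$, and let $u$ be a sequence of smooth solutions of $P_cu=0$ in $O\times\R$. If the bounds \eqref{reg} hold locally for the derivatives in $t$ alone, for every $N$, then $u$ is regular.
\end{lem}
\begin{proof}
Take concentric balls $B_{r'}$, $r'\le2r$, with $\overline B_{2r}\subset O$. Let $N\geq1$ and $h=r/(Nn)$. Multiplying the equation by a squared cutoff times $v$ gives, for any smooth solution $v$ and at each time, the Caccioppoli inequality
\[
\norm{\nabla v}_{L^2(B_{r'-h})}\le C\big(h^{-1}\norm{v}_{L^2(B_{r'})}+h\norm{\partial_t^2v}_{L^2(B_{r'})}\big).
\]
Let $M_l$ be the supremum of $n^{-|\alpha|-i}\norm{\partial_x^\alpha\partial_t^iu}_{L^2(B_{2r-lh})}$ over $|\alpha|\le l$, $i\le3Nn-2l$ and $t$ in a compact interval. By hypothesis $M_0\le C^n$, and the inequality above gives $M_{l+1}\le CM_l$ for $l<Nn$. So $M_{Nn}\le C^n$, with a new constant. As $N$ is arbitrary, the Sobolev embedding gives \eqref{reg}.
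\end{proof}

\subsection{Estimates for the direct problem}
With $\Pi=xx^\top/|x|^2$, the causal fundamental solution of $P_{c_p}$ is given by the formula of Stokes \cite[Chapter 4]{AR}:
\[
\frac1{4\pi|x|}\left[\frac{\Pi}{c_p^2}\,\delta\Big(t-\frac{|x|}{c_p}\Big)+\frac{I-\Pi}{c_s^2}\,\delta\Big(t-\frac{|x|}{c_s}\Big)+\frac{3\Pi-I}{|x|^2}\,t\,\mathbf 1_{\{|x|/c_p<t<|x|/c_s\}}\right].
\]
For $x\ne0$ it is a finite measure in $t$. Consequently $x\mapsto U(x,\cdot)$ is continuous from $\R^3\setminus\Sigma$ to $L^2(\R)^3$, and locally uniformly
\begin{equation}\label{UL2}
\norm{U(x,\cdot)}_{L^2(\R)}\le C\norm{f}_{L^2(\R^3)} .
\end{equation}
This defines the trace of $U$ on $\Gamma\times\R$.

\begin{lem}\label{direct}
In the notation of Section 3.1, $V$ is regular outside $\Sigma\times\R$ and $W$ is regular outside $\Sigma_0\times\R$. The field $W$ is continuous, and smooth up to the plane $x_3=0$ from either side. For every $t_1$ and $N$, it satisfies \eqref{reg} uniformly on $\{x_3\ne0,\ t\le t_1\}$, and its restriction to $\{t\le t_1\}$ is supported in a fixed compact set.
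\end{lem}
\begin{proof}
By the formula of Stokes, $V$ is smooth outside $\Sigma\times\R$. By \eqref{UL2}, $|\partial_t^iV|\le C\|k^{(i)}\|_{L^2}$ locally. So $V$ is regular by Lemma \ref{ellip}. The same formula gives the statement on the support of $W$.

The source of $W$ is a smooth function of $t$ with values in $H^{-1}(\R^3)^3$. By the variational theory \cite[Chapter 3, Section 8]{LM}, applied to its time derivatives, $W\in\cC^\infty(\R;H^1(\R^3)^3)$ and \eqref{enW} holds. We integrate by parts in time in \eqref{enW}, and use the trace theorem and Gronwall's inequality, to obtain
\[
\sup_{t\le t_1}\norm{W(\cdot,t)}_{H^1(\R^3)}\le C\|f^\sharp\|_{H^1(\R^3)} .
\]
Let $\partial_*=(\partial_1,\partial_2,\partial_t)$. The same estimate holds for $\partial_*^\beta W$ with $\partial_*^\beta f^\sharp$ on the right, and $\|\partial_*^\beta f^\sharp\|_{L^2}\le\|\partial^\beta\mathbf k\|_{L^1}\le C^nn^{|\beta|}$ for $|\beta|\le Nn$.

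The coefficient of $\partial_3^2$ in $P_{c_p}$ is an invertible matrix. So outside $\Sigma_0\times\R$ we have $\partial_3^2W=A_1(\partial_*)\partial_3W+A_2(\partial_*)W$, where $A_i$ is a homogeneous matrix polynomial of degree $i$. By induction,
\[
\partial_3^lW=B_l(\partial_*)\partial_3W+B_l'(\partial_*)W,
\]
where $B_l$ and $B_l'$ are homogeneous of degrees $l-1$ and $l$, and the norms of their coefficients have sum at most $C^l$. Therefore
\[
\norm{\partial^\alpha W}_{L^2((\R^3\setminus\Sigma_0)\times(-\infty,t_1))}\le C^nn^{|\alpha|},\qquad|\alpha|\le Nn,
\]
for every $N$ and $t_1$. The Sobolev embedding, in balls and in the two half-spaces, gives the pointwise bounds. The two traces of $W$ on the plane agree because $W(\cdot,t)\in H^1(\R^3)^3$.
\end{proof}

\end{document}
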